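# Sharp onset and unconditional condensation for the kinetic equation of a finite-temperature Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial mixed three- and four-wave kinetic equation of Staffilani and Tran. Suppose the initial mass below frequency $r$ is of order $r^\gamma$. We show that condensation is immediate for $\gamma<1/2$ and is not immediate for $\gamma>1/2$. In the first case the condensate mass is of exact order $t^{\gamma/(1-2\gamma)}$. The previous range was at most $\gamma<1/40$. We also show that every nonzero integrable datum of finite energy condenses in finite time, although the equation dissipates mass. The results apply to every weak solution, under conditions on the coefficients that include the constant $2\leftrightarrow2$ kernel with $\omega=|k|^\alpha$, $3/2\le\alpha\le2$.

## 1. Introduction

Staffilani and Tran [ST] model the thermal cloud of a condensed Bose gas by the radial equation
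$$\partial_tf=C_{12}[f]+C_{22}[f]+C_{31}[f].\tag{1.1}$$
Let $G_t$ be the distribution of mass in the frequency variable. The condensate mass is $n(t)=G_t(\{0\})$, and $T_0=\sup\{T:n=0\text{ on }[0,T)\}$.

**Previous results.** The main theorem of [ST] assumes $G_0([0,r])\ge cr^\gamma$ for small $r$ and states:

1. $T_0=0$ if $\gamma<\frac1{20(2+\mu+\varrho)}$, a number that is at most $1/40$;
2. $T_0<\infty$ if $\gamma<\theta$.

The parameters are recalled in Section 2. For $\omega=|k|^2$ one has $\varrho=0$ and $\theta=1/2$. Both statements require data more singular than $1/\omega$. I know of no later improvement for (1.1).

More is known for related equations that conserve mass.

- For $C_{22}$ alone, Escobedo and Velázquez [EV] and Staffilani and Tran [ST2] proved finite-time condensation for sufficiently concentrated data.
- For the Nordheim equation, Lu [L1, L2] and Cai and Lu [CL] gave condensation criteria. The paper [L2] also gives a local theory when $\int\omega^{-1/2}dG_0<\infty$.
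- Luo and Liu [LL1] introduced a dyadic scheme for the Nordheim equation. For hard spheres it condenses a fixed mass lying below frequency $\varepsilon$ in time $O(\varepsilon\log^2\varepsilon)$, so the exponent $1/2$ is implicit there. The scheme uses the quadratic Boltzmann term as a source.
- For the pure four-wave equation with kernel $(\omega\omega_1\omega_2\omega_3)^\beta$, $0<\beta<1/4$, Luo and Liu [LL2] proved that the solutions they construct condense in finite time whenever the datum has a nonzero absolutely continuous part.

**What is new.** Theorems 1 and 2 replace the exponent in statement 1 by the optimal value $1/2$, and give matching upper and lower bounds for $n(t)$. Theorem 3 removes the concentration hypothesis from statement 2 for all integrable data. The main difficulty there, absent from the mass-conserving equations, is that $C_{12}$ and $C_{31}$ could drive the total mass to zero before any condensate forms.

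## 2. Setting and results

Let $k(x)$ be the wave number of frequency $x$. Put $\Theta=kk'$ and $A=k\Theta$, so that $G_t=Af\,dx$. We always assume:

**(A)** $\Theta$ is continuous and nondecreasing, and $\Theta(x)\asymp x^\varrho$ with $0\le\varrho\le1/3$.

Since $k^2=2\int_0^x\Theta$, it follows that
$$k\asymp x^\delta,\qquad A\asymp x^\theta,\qquad \delta=\tfrac{1+\varrho}2,\qquad \theta=\delta+\varrho\in[\tfrac12,1].$$
Assumption A of [ST] implies (A). Its bounds are imposed at all frequencies, so they force these values of $\delta$ and $\theta$. With these values, the threshold of [ST] reduces to the one quoted above.

We set $A=0$ on $(-\infty,0)$. Some results also use

**(H)** $A(x+s)-A(x)\le Cs^\theta$ for all $x$ and all $s\ge0$.

This holds for all power laws allowed in [ST], namely $\omega=|k|^\alpha$ with $3/2\le\alpha\le2$.

### The weak form

Write
$$\nabla_s^2\phi(z)=\phi(z+s)+\phi(z-s)-2\phi(z),\qquad \Omega(z,s)=A(z+s)-A(z-s).$$
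For $0\le x\le y\le z$ put $u=y-x$ and $v=x+y-z$, and define
$$\begin{aligned}
K_{12}\phi&=A(z-y)\nabla^2_y\phi(z)-\Omega(z,y)[\phi(y)+\phi(z)-\phi(y+z)],\\
K_{31}\phi&=A(z-x-y)\nabla^2_{x+y}\phi(z)-\Omega(z,x+y)[\phi(x)+\phi(y)+\phi(z)-\phi(x+y+z)],\\
K_{22}\phi&=\frac{w_1\Delta_1+w_2\Delta_2+w_3\Delta_3}{k(y)k(z)},
\end{aligned}$$
where
$$\begin{aligned}
\Delta_1&=\phi(x)+\phi(z+u)-\phi(y)-\phi(z),&w_1&=W_1\Theta(z+u),\\
\Delta_2&=\phi(y)+\phi(z-u)-\phi(x)-\phi(z),&w_2&=W_2\Theta(z-u),\\
\Delta_3&=\phi(z)+\phi(v)-\phi(x)-\phi(y),&w_3&=W_3A(v)/k(x).
\end{aligned}$$
Terms with a factor $A(s)$, $s\le0$, are zero, and $K_{22}\phi=0$ when $y=0$. The collision kernel of [ST], with parameter $\mu\ge0$, gives
$$W_1=\Big(\frac{z-x}{2(y+z)}\Big)^\mu,\quad W_2=\Big(\frac{\max(y-x,z-y)}{2(x+z)}\Big)^\mu,\quad W_3=\Big(\frac{z-x}{2(x+y)}\Big)^\mu\mathbf 1_{v\ge0}.\tag{2.1}$$

Functions of ordered variables are extended symmetrically. With $c_{22}>0$ and $c_{12},c_{31}\ge0$, let
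$$Q[G](\phi)=c_{12}\int K_{12}\phi\,dG^{\otimes2}+c_{22}\int K_{22}\phi\,dG^{\otimes3}+c_{31}\int K_{31}\phi\,dG^{\otimes3}.$$
This is the weak form in [ST, §5], symmetrized, with a factor $1/3$ absorbed in $c_{22}$.

A **weak solution** is a narrowly continuous family $(G_t)_{t\ge0}$ of nonnegative measures on $[0,\infty)$ such that $\sup_t\int(1+x)\,dG_t<\infty$ and
$$\int\phi\,dG_t=\int\phi\,dG_0+\int_0^tQ[G_s](\phi)\,ds\tag{2.2}$$
for all $\phi\in C_c^2([0,\infty))$ with $\phi'(0)=0$. Section 8 gives a short existence proof.

We allow any Borel weights with the following properties, all of which hold for (2.1).

**(W)** $0\le W_i\le1$. If $x\le z/2$, then $W_1\ge c>0$. If $y\le z/3$, then $|W_1-W_2|\le Cy/z$ and $|\partial_zW_1|+|\partial_zW_2|\le C/z$.

The lower bounds on $n$ also use the positivity condition

**(P)** $w_1\ge w_2$.

### Results

**Theorem 1 (immediate condensation).** Assume (P), and let $G$ be any weak solution.

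(a) If $G_0([0,r])/\sqrt r\to\infty$ as $r\to0$, then $n(t)>0$ for all $t>0$. When $\varrho>0$, it suffices that $\liminf_{r\to0}G_0([0,r])/\sqrt r>0$.

(b) If $G_0([0,r])\ge c_0r^\gamma$ for small $r$, with $c_0>0$ and $0\le\gamma<1/2$, then $n(t)\ge ct^{\gamma/(1-2\gamma)}$ for small $t$.

**Theorem 2 (sharpness).** Assume (H), and let $G$ be any weak solution.

(a) If $\int_0^1G_0([0,r])^2r^{-2}dr<\infty$, then $T_0>0$.

(b) If $G_0([0,r])\le C_0r^\gamma$ for small $r$, with $0<\gamma<1/2$, then $n(t)\le Ct^{\gamma/(1-2\gamma)}$ for small $t$.

For example, if $\omega=|k|^2$, $\mu=0$ and $f_0\asymp\omega^{-7/6}$ near zero, then $n(t)\asymp t$ for small $t$.

**Theorem 3 (unconditional condensation).** Assume (P), (H) and, as in [ST], $c_{12}>0$. Suppose that $G_0$ has a nonzero absolutely continuous part, or that $\liminf_{r\to0}r^{-1-\theta}G_0([0,r])>0$. Then every weak solution has $T_0<\infty$. Moreover, $G_t\to n_\infty\delta_0$ in total variation as $t\to\infty$, for some $n_\infty>0$.

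This covers arbitrarily small smooth data supported away from zero. Some hypothesis on $G_0$ is necessary, because data on a lattice $\{h,2h,\dots\}$ admit solutions that never condense (Section 8).

### Scope of condition (P)

Condition (P) holds for $\mu=0$ and every admissible dispersion relation. More generally, it holds for (2.1) whenever $x^{-\mu/2}\Theta(x)$ is nondecreasing, since
$$W_2/W_1\le(1+u/z)^\mu\le\big((z+u)/(z-u)\big)^{\mu/2}.$$

For every $\mu$, both (W) and (P) hold if the three weights in (2.1) are replaced by their mean. This averaged operator is the one actually estimated in [ST], where the weight is pulled outside the symmetrized bracket (see $\mathfrak F_2$ in §7 there).

For $\mu>0$ the two operators differ, and the positivity on convex test functions used in [ST] can fail for the unaveraged one. Take $\omega=|k|^2$, $G=\delta_0+\mathbf 1_{[3,4]}dx$ and $\phi=(1-x/r)_+$ with $r$ small. Only the triples $(0,y,z)$ with $y,z\in[3,4]$ contribute, and on them $W_1\le(2/7)^\mu<(3/8)^\mu\le W_2$. As $r\to0$ we have $\Delta_1=1$ and $\Delta_2\to-1$ a.e., so $\int K_{22}\phi\,dG^{\otimes3}<0$.

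I do not prove condensation when (P) fails. I also do not decide whether condensation is immediate at the endpoint $\gamma=1/2$ when $\varrho=0$.

## 3. Basic estimates

Constants $c,C>0$ may depend on the coefficients and on $\sup_t\int(1+x)\,dG_t$. Since $w_i\le Cz^\varrho$,
$$\frac{w_i}{k(y)k(z)}\le Cy^{-\delta}z^{\delta-1}\le\frac Cy.\tag{3.1}$$
Also $|\Delta_i|\le2y\operatorname{Lip}\phi$ whenever $w_i\neq0$. Hence
$$|K_{22}\phi|\le C\min\big(\operatorname{Lip}\phi,\ \|\phi\|_\infty/y\big),\qquad |K_{12}\phi|+|K_{31}\phi|\le C(1+z)\|\phi\|_\infty.\tag{3.2}$$
Every bounded Lipschitz function is a pointwise limit of admissible test functions with bounded sup norms and Lipschitz constants. By dominated convergence, (2.2) therefore holds for all bounded Lipschitz $\phi$.

Let $M(t)=G_t([0,\infty))$ and $D(t)=\int\Omega(z,y)\,dG_t^{\otimes2}$. Taking $\phi=1$ shows that $M$ is nonincreasing and
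$$c_{12}\int_s^\infty D\,dt\le M(s).\tag{3.3}$$

**Lemma 4.** Let $H$ be a finite nonnegative measure on $[0,\infty)$, of mass $|H|$.

(a) If $H$ is carried by an interval of length $L$ and $0<h\le L$, then
$$H^{\otimes2}\{(y,z):0\le z-y\le h\}\ge\frac h{4L}|H|^2.$$

(b) Let $\lambda>1$, $\rho>0$ and $S_\lambda=\{0<y\le z\le\lambda y\}$. Then
$$\rho^\theta H((\rho,\infty))^2\le C_\lambda\int_{S_\lambda}y^\theta\, dH^{\otimes2},\qquad \frac{H((0,\rho])^2}\rho\le C_\lambda\int_{S_\lambda\cap\{z\le\rho\}}\frac{dH^{\otimes2}}y.$$

*Proof.* The pairs $y\le z$ in an interval $I$ have measure at least $H(I)^2/2$. For (a), cut the interval into at most $2L/h$ pieces of length at most $h$ and use Cauchy–Schwarz. For (b), use the intervals $(\rho\lambda^i,\rho\lambda^{i+1}]$ and Cauchy–Schwarz, with weights $\lambda^{i\theta}$ for $i\ge0$ and $\lambda^{-i}$ for $i<0$. ∎

If $\lambda$ is close to $1$, then $\Omega(z,y)\ge cy^\theta$ on $S_\lambda$. Therefore
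$$D(t)\ge c\rho^\theta G_t((\rho,\infty))^2\qquad\text{for all }\rho>0.\tag{3.4}$$

Put $\phi_r(x)=(1-x/r)_+$ and $N_t(r)=\int\phi_r\,dG_t$. Then
$$\tfrac12G_t([0,r/2])\le N_t(r)\le G_t([0,r]),\qquad N_t(r)\downarrow n(t)\quad\text{as }r\downarrow0.$$
The use of convex test functions in the next lemma goes back to [EV, L1].

**Lemma 5.** Assume (P). For $0<r\le1$ and a.e. $t$,
$$\partial_tN_t(r)\ge\Gamma_t(r)-\nu_r(t)N_t(r),\tag{3.5}$$
where
$$\Gamma_t(r)=c_{22}\int K_{22}\phi_r\,dG_t^{\otimes3}+c_{12}\int A(z-y)\nabla_y^2\phi_r(z)\,dG_t^{\otimes2}.$$
Both integrands are nonnegative, and
$$\Gamma_t(r)\ge c\iint_{2r\le y\le z}\Big[\frac1z\int\phi_r(x+z-y)\,dG_t(x)+c_{12}(A\phi_r)(z-y)\Big]dG_t(y)\,dG_t(z).\tag{3.6}$$
The rate $\nu_r$ is nondecreasing in $r$ and satisfies $0\le\nu_r\le C$. Under (H),
$$\nu_r(t)\le Cr^\theta M(t)+9c_{31}D(t).\tag{3.7}$$

*Proof.* For convex $\phi$ we have $\Delta_1,\Delta_3\ge0\ge\Delta_2$ and $\Delta_1+\Delta_2=\nabla_u^2\phi(z)\ge0$. By (P),
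$$k(y)k(z)K_{22}\phi\ge\max\{w_1\nabla^2_u\phi(z),\ (w_1-w_2)\Delta_1\}\ge0.\tag{3.8}$$
If $x<r$ and $y\ge2r$, then $w_1/(k(y)k(z))\ge c/z$. In that case also $\nabla_u^2\phi_r(z)=\phi_r(x+z-y)$ and $\nabla_y^2\phi_r(z)=\phi_r(z-y)$. This gives (3.6).

The first term of $K_{31}\phi_r$ is nonnegative. The second terms of $K_{12}\phi_r$ and $K_{31}\phi_r$ are at least $-2\phi_r(y)\Omega(z,r)$ and $-3\phi_r(x)\Omega(z,y+r)$ respectively. So (3.5) holds with
$$\nu_r=4c_{12}\int\Omega(z,r)\,dG_t+9c_{31}\int\Omega(z,y+r)\,dG_t^{\otimes2}.$$
This is bounded because $\theta\le1$. Under (H) we have $\Omega(z,r)\le Cr^\theta$ and $\Omega(z,y+r)\le\Omega(z,y)+Cr^\theta$, which gives (3.7). ∎

Integrating (3.5) gives, for $s\le t$,
$$N_t(r)\ge e^{-\int_s^t\nu_r}\Big(N_s(r)+\int_s^t\Gamma_{t'}(r)\,dt'\Big).\tag{3.9}$$
In particular, once $n$ is positive it stays positive.

## 4. A scale-invariant condensation criterion

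In this section we assume (P). Mass in a shell $(r,2r]$ amplifies the mass below it. The next lemma turns this into a bound on how long the shell can stay occupied. Its iteration over shifted test functions is in the spirit of [L1].

**Lemma 6.** Let $0<r\le\bar r\le1$ and $U_t(\sigma)=e^{\int_0^t\nu_{\bar r}}N_t(\sigma)$ for $\sigma\le\bar r$. If $N_0(r/4)>0$, then for every $T$
$$I(T):=\frac1r\int_0^TG_t((r,2r])^2dt\le C\Big(1+\log\frac{U_T(r)}{N_0(r/4)}\Big)^2.$$

*Proof.* The function $U_t(\sigma)$ is nondecreasing in $t$ and in $\sigma$. Let $\Psi_t(\sigma)=\sigma U_t(\sigma)$. Fix an integer $\ell\ge1$ and put $h=r/(4\ell)$.

For $\sigma+h\le r/2$, apply (3.6) at scale $\sigma+h$. Keep only the pairs $y,z\in(r,2r]$ with $0\le z-y\le h$. For these pairs,
$$(\sigma+h)\phi_{\sigma+h}(x+z-y)\ge\sigma\phi_\sigma(x).$$
By Lemma 4(a), there is a constant $\kappa>0$ such that
$$\partial_t\Psi_t(\sigma+h)\ge\frac\kappa\ell I'(t)\Psi_t(\sigma).$$
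Start from $\Psi_t(r/4)\ge\Psi_0(r/4)$ and integrate $\ell$ times:
$$\Psi_T(r/2)\ge\frac{(\kappa I(T)/\ell)^\ell}{\ell!}\Psi_0(r/4)\ge\Big(\frac{\kappa I(T)}{\ell^2}\Big)^\ell\Psi_0(r/4).$$
If $\kappa I(T)<e$, there is nothing to prove. Otherwise take $\ell=\lfloor\sqrt{\kappa I(T)/e}\rfloor$, which gives $e^\ell\le2U_T(r)/N_0(r/4)$. ∎

We now sum over dyadic scales as in [LL1]. A lower bound on the initial mass replaces the source term used there, and no factor $\log R$ appears.

**Proposition 7.** Let $0<R\le1/2$, $m>0$, $p\ge1$ and $\int_s^{s+\tau}\nu_{2R}\le B$. There is a constant $C_*$, independent of these parameters, such that if
$$G_s([0,r])\ge m(r/R)^p\quad(0<r\le R)\qquad\text{and}\qquad\tau\ge C_*e^{2B}p^2\frac R{m^2},$$
then $n(s+\tau)\ge e^{-B}m/4$.

*Proof.* Take $s=0$, $\bar r=2R$ and $\sigma_j=2^{1-j}R$. It suffices to show $U_\tau(0+)\ge m/4$. Suppose this fails.

Let $s_j$ be the first time in $[0,\tau]$ at which $U_t(\sigma_j)\ge m/2$, and put $s_j=\tau$ if there is none. Then $0=s_0\le s_1\le\cdots$, and $s_j=\tau$ for large $j$.

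For $t\in[s_i,s_{i+1})$,
$$e^BG_t((0,\sigma_i])\ge U_t(\sigma_i)-U_t(0+)>m/4.$$
Hence there is $j\ge i$ with
$$G_t((\sigma_{j+1},\sigma_j])\ge m_j:=\tfrac14(1-2^{-1/4})2^{-j/4}e^{-B}m.$$
For this $j$ we have $t<s_{j+1}$. It follows that
$$\tau\le\sum_{j\ge0}m_j^{-2}\int_0^{s_{j+1}}G_t((\sigma_{j+1},\sigma_j])^2dt.$$

If $s_{j+1}>0$, then $U_{s_{j+1}}(\sigma_{j+1})\le m/2$ by continuity. The hypothesis gives $N_0(\sigma_{j+1}/4)\ge\frac m2\,2^{-(j+3)p}$. Lemma 6 now yields
$$\tau\le Ce^{2B}p^2\frac R{m^2}\sum_{j\ge0}2^{-j/2}(j+1)^2.$$
This is a contradiction if $C_*$ is large enough. ∎

**Proof of Theorem 1.** On time intervals of length at most $1$, we may take $B$ to be a fixed constant.

For (b), apply Proposition 7 with $p=1$ and $m=c_0R^\gamma$, choosing $R$ so that $t=C_*e^{2B}c_0^{-2}R^{1-2\gamma}$.

For the first claim of (a), let $K$ be large. Choose $R$ so that $G_0([0,r])\ge K\sqrt r$ on $(0,R]$, and take $m=K\sqrt R$ and $p=1$. Then $n>0$ from time $C_*e^{2B}K^{-2}$ on. Let $K\to\infty$.

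Now let $\varrho>0$ and $\liminf G_0([0,r])/\sqrt r>0$. Suppose $n(T)=0$ for some $T>0$, so that $n=0$ on $[0,T]$.

Let $x<r\le(\lambda-1)y$ and $(y,z)\in S_\lambda$, with $\lambda\le3/2$. For $\phi=\phi_r$ we have $\Delta_1=\phi_r(x)$, and $z-u\le2(\lambda-1)y$. Since $\varrho>0$, we can fix $\lambda$ so close to $1$ that $w_1-w_2\ge cy^\varrho$ there. By (3.8),
$$\Gamma_t(r)\ge c\,a_r(t)N_t(r),\qquad a_r(t)=\int_{S_\lambda\cap\{(\lambda-1)y\ge r\}}\frac{dG_t^{\otimes2}}y.$$

For $t\le T$, (3.9) and $n(t)=0$ give $\liminf_{\rho\to0}G_t((0,\rho])^2/\rho>0$. By Lemma 4(b), $\int_{S_\lambda}y^{-1}dG_t^{\otimes2}$ cannot be finite. So $a_r(t)\uparrow\infty$ as $r\downarrow0$.

By (3.5) and monotone convergence, $N_{T/2}(r)/N_0(r)\to\infty$. The first claim of (a), applied at time $T/2$, gives $n(T)>0$. This is a contradiction. ∎

## 5. Proof of Theorem 2

Let $\psi_r=\phi_r^2$, $V_t(r)=\int\psi_r\,dG_t$ and $F(r)=G_t([0,r])$. Fix $0<\varepsilon\le1$ and set
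$$\|h\|^2=\int_\varepsilon^\infty h(r)^2\frac{dr}{r^2},\qquad Y(t)=\|V_t\|.$$
The function $Y$ is continuous, and $n(t)\le\sqrt\varepsilon\,Y(t)$. We claim that, with $C$ independent of $\varepsilon$,
$$Y(t)\le Y(0)+C\int_0^t(1+Y^3)\,ds.\tag{5.1}$$

Since $F(r)\le4V_t(2r)$, we have $\|F(2\,\cdot)\|\le CY$. For $r\ge\varepsilon$ we also have
$$\frac{F(r)^2}r\le\int_r^\infty F(s)^2\frac{ds}{s^2}=\int\frac{dG_t^{\otimes2}}{\max(z,r)}\le CY^2.\tag{5.2}$$
For $a>0$, the function $r\mapsto\mathbf 1_{a<r}$ has norm at most $a^{-1/2}$.

**The terms $K_{12}$ and $K_{31}$.** Since $\psi_r$ is nonnegative and nonincreasing, $K_{12}\psi_r\le A(z-y)\mathbf 1_{z-y<r}$. The norm of the right side is at most $Cz^{\theta-1/2}\le C(1+z)$, which has bounded integral. The same argument applies to $K_{31}$, with $z-x-y$ in place of $z-y$.

**The first two terms of $K_{22}$.** They vanish for $x\ge r$, and
$$w_1\Delta_1+w_2\Delta_2=w_2\nabla_u^2\psi_r(z)+(w_1-w_2)\Delta_1.$$
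We have $\nabla_u^2\psi_r(z)\le C\min(1,y^2/r^2)$, and this second difference vanishes unless $z<y+r$. Treating $y\ge r$ and $y<r$ separately, (3.1) shows that it contributes at most $C/\max(z,r)$ to $K_{22}\psi_r$.

Next, $|\Delta_1|\le C\min(1,z^2/r^2)$. We also have
$$\frac{|w_1-w_2|}{k(y)k(z)}\le\frac Cz.\tag{5.3}$$
For $y\ge z/3$ this is (3.1). For $y<z/3$, (H) gives
$$\Theta(z+u)-\Theta(z-u)\le\Omega(z,u)/k(z+u)\le Cy^\theta z^{-\delta}.$$
By (W), $|w_1-w_2|\le C(yz^{\varrho-1}+y^\theta z^{-\delta})$, and (5.3) follows. So the two terms together contribute at most $C\mathbf 1_{x<r}/\max(z,r)$.

**The third term of $K_{22}$.** It vanishes unless $0<v<r$, and then $y>z/2$. It is therefore at most
$$\frac Cz\sqrt{v/x}\;\min(1,z^2/r^2)\,\mathbf 1_{0<v<r}.$$
If $x\le2r$, this is at most $C/\max(z,r)$. If $x>2r$, then $z-y=x-v\in(x/2,x)$.

Altogether, for $r\ge\varepsilon$,
$$K_{22}\psi_r\le C\frac{\mathbf 1_{x\le2r}}{\max(z,r)}+C\frac{\mathbf 1_{\{z-y>\varepsilon,\ x<2(z-y)\}}}{z\sqrt{z-y}}\sqrt v\,\mathbf 1_{0<v<r}.$$
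By (5.2), the integral of the first term is at most $CF(2r)Y^2$, which has norm at most $CY^3$.

For the second term use Minkowski's inequality. The factor $\sqrt v\,\mathbf 1_{0<v<r}$ has norm at most $1$. Integration in $x$ gives $F(2(z-y))/\sqrt{z-y}\le CY$. Integration of $1/z$ over $z>\varepsilon$ gives at most $CY^2$. This proves (5.1).

By (5.1), $1+Y(t)\le2(1+Y(0))$ for $t\le c(1+Y(0))^{-2}$.

In case (a), $Y(0)$ is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$ shows that $n=0$ on a fixed time interval.

In case (b), $1+Y(0)\le C\varepsilon^{\gamma-1/2}$. Hence $n(t)\le C\varepsilon^\gamma$ at time $t=c\varepsilon^{1-2\gamma}$. ∎

## 6. An absolutely continuous part populates the low frequencies

In Sections 6 and 7 we assume the hypotheses of Theorem 3, and constants may depend on the solution. Put $q=1+\theta$.

**Lemma 8.** If $G_0$ has a nonzero absolutely continuous part, then there is $t_*>0$ such that $N_{t_*}(r)\ge cr^q$ for all $0<r\le1$.

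*Proof.* We first show that the absolutely continuous part survives for a short time. The rate of collisions with low frequencies may be infinite, so we use a commutator argument in the style of DiPerna and Lions [DL].

Let $g_t$ be the density of the absolutely continuous part of $G_t$, and let $\beta(s)=1-e^{-s}$. Choose $a>0$, $b>10a$ and a $C^1$ function $0\le\chi\le1$, supported in $[10a,b]$, with $\int\chi\beta(g_0)>0$. Let $\eta_\varepsilon$ be a standard even mollifier supported in $[-\varepsilon,\varepsilon]$, with $\varepsilon<a$, and put $g^\varepsilon_t=\eta_\varepsilon*G_t$.

By (2.2), the chain rule and Fubini's theorem, for a.e. $t$,
$$\frac d{dt}\int\chi\beta(g_t^\varepsilon)\,d\xi=Q[G_t](\phi),\qquad\phi=\eta_\varepsilon*\big(\chi\beta'(g_t^\varepsilon)\big).$$
Here $0\le\phi\le1$, and $\phi$ is supported in $[9a,b+a]$. We claim that $Q[G_t](\phi)\ge-C$, uniformly in $\varepsilon$.

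By (3.2), only the part of $K_{22}\phi$ with $0<y<a$ needs attention. It vanishes unless $z\in I=[8a,b+2a]$. For such $z$,
$$K_{22}\phi=\frac1{k(y)}\sum_\pm\kappa_\pm(z)[\phi(z\pm u)-\phi(z)],\qquad\kappa_+=\frac{w_1}{k(z)},\quad\kappa_-=\frac{w_2}{k(z)}.$$
By (H) and (W), the functions $\kappa_\pm\ge0$ are bounded and $\theta$-Hölder on $I$, uniformly in $x$ and $y$.

Fix $x,y$ and a sign. Write $\kappa=\kappa_\pm$, $s=\pm u$ and $g^\varepsilon=g^\varepsilon_t$. Then
$$\int_I\kappa(z)[\phi(z+s)-\phi(z)]\,dG_t=\int_I\!\int\kappa(z)\,\chi(\xi)\beta'(g^\varepsilon(\xi))\,[\eta_\varepsilon(\xi-s-z)-\eta_\varepsilon(\xi-z)]\,d\xi\,dG_t(z).$$
Replacing $\kappa(z)$ by $\kappa(\xi)$ costs at most
$$C(\varepsilon+|s|)^\theta\min(1,|s|/\varepsilon)\le C|s|^\theta.$$
After the replacement, concavity of $\beta$ gives
$$\int\kappa\chi\,\beta'(g^\varepsilon)[g^\varepsilon(\xi-s)-g^\varepsilon(\xi)]\,d\xi\ge\int\kappa\chi\,[\beta(g^\varepsilon(\xi-s))-\beta(g^\varepsilon(\xi))]\,d\xi\ge-C|s|^\theta.$$
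The last step moves the translation onto the Hölder function $\kappa\chi$. Since $|s|^\theta/k(y)\le Cy^\varrho\le C$, the claim follows.

As $\varepsilon\to0$, $g^\varepsilon_t\to g_t$ a.e. Hence $h_t=\chi\beta(g_t)$ satisfies
$$\int h_t\ge\int h_0-Ct\ge c$$
on some interval $[0,t_*]$. Also $h_t\le1$ and $h_t\,dx\le G_t$.

Let $r\le a$. By Lemma 4(a), the integral of $h_t(y)h_t(z)$ over $0\le z-y\le r/2$ is at least $cr$. Its integral over $0\le z-y\le\zeta r$ is at most $b\zeta r$. For a small fixed $\zeta>0$, the range $\zeta r<z-y\le r/2$ therefore carries at least $cr/2$.

The second term of (3.6) now gives $\Gamma_t(r)\ge cr^{1+\theta}$ on $[0,t_*]$. By (3.9), the lemma holds for $r\le a$. Monotonicity in $r$ extends it to $r\le1$. ∎

## 7. Proof of Theorem 3

By Lemma 8 and a shift of time, under either hypothesis we may assume
$$N_0(r)\ge cr^q\qquad(0<r\le1).\tag{7.1}$$
We will follow the frequency below which the losses have not yet had time to act, and compare the remaining mass with the $q$-th power of that frequency.

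### Step 1. Choice of times and scales

Let $\Lambda(t)=\int_0^tM$. By (3.3) and (3.7),
$$\int_0^t\nu_r\le C\big(1+r^\theta\Lambda(t)\big).\tag{7.2}$$
If $\Lambda$ were bounded, (3.9) would give $M(t)\ge N_t(1)\ge c$ for all $t$, which is absurd. So for $j\ge0$ we can define
$$R_j=2^{-j},\qquad\Lambda(t_j)=R_j^{-\theta},\qquad M_j=M(t_j),\qquad F_j=M_j/R_j^q.$$
For $j\ge1$ let $J_j=[t_{j-1},t_j]$. Since $\int_{J_j}M\asymp R_j^{-\theta}$,
$$cR_j^{-\theta}/M_{j-1}\le|J_j|\le CR_j^{-\theta}/M_j.\tag{7.3}$$
From (3.9), (7.1), (7.2) and $N_{t_j}\le M_j$ we obtain
$$cR_j^q\le N_t(R_j)\le CM_j\quad(t\le t_j),\qquad\int_0^{t_j}\Gamma_t(R_j)\,dt\le CM_j.\tag{7.4}$$

Suppose that $M_{j-1}\le KM_j$. By (3.3), (3.4) and (7.3), the set of $t\in J_j$ with $G_t((LR_j,\infty))\ge M_j/2$ has measure at most
$$\frac{CM_{j-1}}{(LR_j)^\theta M_j^2}\le CK^2L^{-\theta}|J_j|.$$
Thus there is $L=L(K)\ge1$ such that
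$$G_t([0,LR_j])\ge M_j/2\quad\text{on a set }E_j\subset J_j\text{ with }|E_j|\ge\tfrac34|J_j|.\tag{7.5}$$

### Step 2. The sequence $F_j$ is unbounded

Suppose it is bounded. Then $M_j\asymp R_j^q$ by (7.4). So (7.5) holds for all $j\ge1$ with a single $L$, and $|E_j|\asymp R_j^{-\theta-q}=R_j^{1-2q}$.

Fix $l_0$ large. For $t\in E_i$, (7.4) gives
$$G_t([0,2R_{i+l_0}])\le2N_t(R_{i+l_0-2})\le CM_{i+l_0-2}\le M_i/4.$$
Hence $\Sigma_i=(2R_{i+l_0},LR_i]$ has mass at least $cR_i^q$ at these times.

For $i\ge1$ and $l\ge l_0$ define
$$p_{i,l}=\frac1{R_i}\int_{E_i}G_t^{\otimes2}\big\{(y,z)\in\Sigma_i^2:\ 0\le z-y\le R_{i+l}/2\big\}\,dt.$$
This is nonincreasing in $l$. By Lemma 4(a), there is $c_1>0$ with
$$p_{i,l}\ge c_12^{-l}.\tag{7.6}$$

We now use both terms of (3.6). Let $r=R_{i+l}$, $t\in E_i$, and $y\le z$ in $\Sigma_i$.

- If $z-y\le r/2$, then $\frac1z\int\phi_r(x+z-y)\,dG_t\ge\frac{N_t(r/2)}{2z}\ge cr^q/R_i$, by (7.4).
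- If $r/4<z-y\le r/2$, then $(A\phi_r)(z-y)\ge cr^\theta=c\,2^lr^q/R_i$.

Therefore
$$\int_{E_i}\Gamma_t(r)\,dt\ge cr^qe_{i,l},\qquad e_{i,l}:=p_{i,l}+2^l(p_{i,l}-p_{i,l+1}).$$
The last bound in (7.4) gives $\sum_{i+l=j}e_{i,l}\le C$ for every $j$.

Sum this over $j\le2\ell$. For each $\ell\ge l_0$ we find an index $i\le\ell$ with $\sum_{l=l_0}^\ell e_{i,l}\le C_1$, where $C_1$ does not depend on $\ell$. Write $p_l=p_{i,l}$ for this $i$.

The first part of $e_{i,l}$ gives $p_{\ell+1}\le C_1/(\ell-l_0+1)$. The second part gives, after telescoping and exchanging sums,
$$\sum_{l=l_0}^\ell2^l(p_l-p_{\ell+1})\le2\sum_{l=l_0}^\ell2^l(p_l-p_{l+1})\le2C_1.$$
The terms on the left are nonnegative. Using (7.6) we get
$$\sum_{l=l_0}^\ell\Big(c_1-\frac{2^lC_1}{\ell-l_0+1}\Big)_+\le2C_1.$$
The left side tends to infinity with $\ell$. This is a contradiction.

### Step 3. Condensation

By Step 2, there are arbitrarily large $j$ for which $F_j\ge F_{j-1}$ and $F_j$ is arbitrarily large. For these $j$ we have $M_{j-1}\le2^qM_j$, so (7.5) holds with a fixed $L$.

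Choose $s\in E_j$ in the first half of $J_j$, and set
$$R=2LR_j,\qquad m=M_j/2,\qquad\tau=|J_j|/2.$$
For large $j$ we have $R\le1/2$. By (7.2), $\int_0^{t_j}\nu_{2R}\le B$ with $B$ independent of $j$.

For $R/2\le r\le R$, (7.5) gives $G_s([0,r])\ge m$. For $r\le R/2$, (3.9) and (7.1) give
$$G_s([0,r])\ge cr^q\ge\frac c{F_j}\,m\,(r/R)^q.$$
Hence $G_s([0,r])\ge m(r/R)^p$ on $(0,R]$, with $p=C\log F_j$.

By (7.3), $\tau\ge cR_j^{-\theta}/M_j$. Therefore
$$\frac{p^2R/m^2}\tau\le Cp^2\frac{R_j^{1+\theta}}{M_j}\le C\frac{(\log F_j)^2}{F_j}.$$
When $F_j$ is large enough, Proposition 7 applies and gives $n(s+\tau)>0$. Thus $T_0<\infty$.

### Step 4. Convergence

Let $r\to0$ in (3.9), using (3.7). This shows that $n(t)\exp(9c_{31}\int_0^tD)$ is nondecreasing. By (3.3) and Step 3, $n(t)\to n_\infty>0$. Also $M(t)$ decreases to a limit $M_\infty$.

For large $t$, apply Lemma 6 on $[t,t+1]$, where $N_t(r/4)\ge n_\infty/2$. It gives
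$$\int_t^{t+1}G_s((r,2r])^2ds\le Cr\qquad(r\le1).$$
By Cauchy–Schwarz and summation over dyadic shells, $\int_t^{t+1}G_s((0,\rho])\,ds\le C\sqrt\rho$ for $\rho\le1$.

By (3.3) and (3.4), $\int_t^{t+1}G_s((\rho,\infty))\,ds\to0$ as $t\to\infty$. So $M_\infty-n_\infty\le C\sqrt\rho$ for every $\rho\le1$. Hence $G_t((0,\infty))\to0$, which completes the proof. ∎

## 8. Existence, and lattice data

Global existence is part of the main theorem of [ST]. We include a proof for the class of solutions used here.

**Proposition 9.** Assume (H) and take the weights (2.1). Every nonnegative $G_0$ with $\int(1+x)\,dG_0<\infty$ is the datum of a weak solution. If $G_0$ is carried by $\{h,2h,\dots\}$, there is a solution carried by this set for all time.

*Proof.* Multiply the three kernels by $\mathbf 1_{z\le\ell h}$ and consider measures on $\{h,\dots,3\ell h\}$. Since $A(0)=0$, no mass is sent to zero, and (2.2) becomes a closed polynomial system of ODEs.

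In each kernel, negative coefficients occur only in front of $\phi(x)$, $\phi(y)$ and $\phi(z)$. So the system preserves nonnegativity. The kernels are nonpositive for $\phi=1$ and vanish for $\phi(x)=x$. Hence solutions are global, with nonincreasing mass and constant energy.

Let $h\to0$ and $\ell h\to\infty$, with lattice data of bounded energy converging narrowly to $G_0$. The energy bound gives tightness, and (3.2) gives equicontinuity in time. A subsequence therefore converges narrowly, locally uniformly in $t$.

For $\phi\in C_c^2$ the three kernels are continuous. This needs checking only for $K_{22}$, at $v=0$ and at $y=0$. At $v=0$, use $|w_3\Delta_3|\le C_\phi A(v)x^{1-\delta}$. At $y=0$, use $|\Delta_i|\le C_\phi y\min(1,z)$, which with (3.1) gives $|K_{22}\phi|\le C_\phi y^{1-\delta}$.

By (H) and the compact support of $\phi$, all three kernels are bounded by $C_\phi(1+y)\le C_\phi(1+\sqrt{yz})$. The square of this bound has uniformly bounded integral, so we may pass to the limit in (2.2).

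For data on $\{h,2h,\dots\}$, keep $h$ fixed and let $\ell\to\infty$. The limit is carried by the same closed set. ∎

## References

- [CL] S. Cai, X. Lu, *Convergence and non-convergence to Bose–Einstein condensation*, arXiv:2501.10073.
- [DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
- [EV] M. Escobedo, J. J. L. Velázquez, *On the theory of weak turbulence for the nonlinear Schrödinger equation*, Mem. Amer. Math. Soc. 238 (2015).
- [L1] X. Lu, *The Boltzmann equation for Bose–Einstein particles: condensation in finite time*, J. Stat. Phys. 150 (2013).
- [L2] X. Lu, *The Boltzmann equation for Bose–Einstein particles: regularity and condensation*, J. Stat. Phys. 156 (2014).
- [LL1] S. Luo, J.-G. Liu, *Bose–Einstein condensation without an initial low-energy concentration assumption*, arXiv:2609.01436.
- [LL2] S. Luo, J.-G. Liu, *Condensation and non-condensation in the quasilinear 4-wave kinetic equation*, arXiv:2610.25207.
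- [ST] G. Staffilani, M.-B. Tran, *Evolution of finite temperature Bose–Einstein condensates: some rigorous studies on condensate growth*, arXiv:2512.19525.
- [ST2] G. Staffilani, M.-B. Tran, *Condensation and non-condensation times for 4-wave kinetic equations*, arXiv:2407.18533.
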